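\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newenvironment{sciabstract}{\begin{quote}\bf}{\end{quote}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Bounding the resistivity of the\\ holographic Mott insulator.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
A conventional Mott insulator has a thermally activated resistivity. Its
holographic counterpart, a pinned crystal formed in a strange metal, was found
numerically to follow a power law. Here we derive bounds on this resistivity
from the fully backreacted Einstein equations, valid at any doping,
commensurate fraction and lattice strength. If the horizon stays connected and
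the fields near the boundary have a zero temperature limit, the resistivity of
the stripes grows no faster than $T^{-(3+\sqrt{33})/2}$. Once the entropy
density $s$ is small compared with the charge density, it grows at least as
fast as $s^{-3}$. Stripes that lose their entropy on cooling are therefore
insulators, and they cannot be activated ones. We also exclude activation for a
wide class of unbounded couplings, and for two-dimensional crystals with square
symmetry. The proofs need no knowledge of the infrared geometry.
\end{sciabstract}

The charge gap of a Mott insulator shows up most directly in its resistivity.
Carriers have to be excited thermally, so the resistivity rises exponentially
on cooling \cite{imada}. Underdoped cuprates behave differently. When
superconductivity is suppressed their resistivity does turn upward, but only
slowly \cite{boebinger}. This raises the question whether strongly interacting
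matter can be pinned by a lattice, stop conducting at zero temperature, and
still show no activation energy.

Andrade, Krikun, Schalm and Zaanen proposed a holographic state of this kind
\cite{AKSZ}. They locked the spontaneous stripes of Donos and Gauntlett
\cite{DGstripes} to an ionic lattice and doped the resulting Mott state. In all
the commensurate phases that they computed, the resistivity followed roughly
$r_{DC}\sim T^{-1.8}$. Later numerical work found power laws at other couplings
and matched the transport to hydrodynamics \cite{AK22}. Data in a finite range
of temperature cannot, however, exclude a small gap or an eventual saturation.
Nor can one appeal to the ground state geometry, which to our knowledge has not
been constructed.

The analytic results that we know of leave both possibilities open. Power laws
have been derived in homogeneous models with a known infrared scaling solution
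\cite{DGnovel,Gout,Amoretti}. For inhomogeneous horizons, Grozdanov, Lucas,
Sachdev and Schalm proved $\sigma_{DC}\ge1$ for static, isotropic solutions of
Einstein-Maxwell theory \cite{GLSS}, which thus are never insulating. With a
scalar field, the corresponding electrical bound depends on unknown horizon
values of the fields \cite{Fadafan}. So does the thermal bound of Grozdanov,
Lucas and Schalm, unless the potential is bounded below \cite{GLS}. The
holographic Mott insulator has an unbounded potential and gauge coupling, and
its horizon is anisotropic, magnetised and not static. Hard gaps do occur in
certain singular zero temperature geometries \cite{KR}. Whether a smooth horizon
rules out an exponentially suppressed conductivity was recorded as an open
problem, for the frequency dependence, in \cite{Baggioli}.

Here we bound the DC resistivity from both sides, in terms of quantities that
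can all be read off at or near the boundary. We work with the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\Big(R-\tfrac12(\partial\psi)^2-\tfrac14\tau(\psi)F^2-V(\psi)\Big)
-\tfrac12\int\vartheta(\psi)F\wedge F .
\end{equation}
The function $\vartheta$ is arbitrary, while
\begin{equation}\label{class}
V<0,\qquad |V_\psi|\le\delta\,|V|\quad(\delta<1),\qquad
\tau\ge e^{-\gamma|\psi|}\quad(\gamma\ge\sqrt3).
\end{equation}
The condition $\gamma\ge\sqrt3$ costs nothing, since $\gamma$ can always be
increased. The model of \cite{AKSZ} is
\begin{equation}\label{model}
V=-6\cosh\frac{\psi}{\sqrt3},\qquad \tau=\frac1{\cosh\sqrt3\psi},\qquad
\vartheta=\vartheta_0\tanh\sqrt3\psi,\qquad \vartheta_0=\frac{c_1}{6\sqrt2},
\end{equation}
with $c_1=17$. It has $\delta=1/\sqrt3$ and $\gamma=\sqrt3$.

We consider smooth stationary black holes with a connected horizon and spatial
period $\lambda$. We call them \emph{striped} if they are modulated along $x$
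only, within the ansatz of \cite{AKSZ}. This covers the Mott state, the higher
commensurate states and the discommensuration lattices. We write $\rho$ and $s$
for the mean charge and entropy densities, $r_{DC}=1/\sigma_{xx}$ for the
resistivity, and $\kappa_{th}$ for the thermal conductivity along $x$ at zero
electric current. The microscopic scale enters through a surface $\cC$ at fixed
radius whose ingoing light rays converge. Any such surface close enough to the
boundary will do (see Supplementary Material for the precise setup).

\begin{theorem}[No activation]\label{thm1}
For couplings obeying \eqref{class}, every striped solution satisfies
\begin{equation}\label{upper}
r_{DC}\le C_{UV}\Big(\frac{K}{2\pi T}\Big)^{\alpha},\qquad
\kappa_{th}\ge \frac{T^{2/(1-\delta^2)}}{C'_{UV}},
\end{equation}
where $K=7+\frac12(2\gamma+\delta)^2$ and
\begin{equation}\label{alpha}
\alpha=\frac{\max\big\{\gamma\delta+\sqrt{1+\gamma^2-\delta^2},\;
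1+\sqrt{5-4\delta^2}\big\}}{1-\delta^2}.
\end{equation}
The constants $C_{UV}$ and $C'_{UV}$ are the integrals over $\cC$ given in
\eqref{CUV} and \eqref{CUVp}. For the model \eqref{model}, at any $c_1$, the
exponents are $\alpha=(3+\sqrt{33})/2\approx4.37$ and $2/(1-\delta^2)=3$.
\end{theorem}

These inequalities hold for each solution separately. To read them as power
laws we assume that the data on $\cC$ stay bounded as $T\to0$, with the
convergence of the rays bounded away from zero. This is so whenever the fields
have a smooth zero temperature limit in some neighbourhood of the boundary. If
the geometry is close to anti-de Sitter space above an energy scale $\Lambda$,
then $C_{UV}\approx(3\Lambda)^\alpha$. The deep interior may become arbitrarily
singular in the limit.

The mechanism is gravitational focusing. A large resistance requires that
somewhere on the horizon $\tau$ is small, the geometry is strongly sheared, or
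much magnetic flux has accumulated. Send light inward from $\cC$. The changes of
the fields that produce any of these features also focus the light, so it
reaches the horizon with a large convergence $\theta$. For the scalar alone this
reads $\theta\gtrsim e^{|\psi|}$, which is the field excursion bound of
Herderschee and Wall \cite{HW}. On the horizon, however, the Einstein equations
limit the product $T\theta$, on average, to $|V|\lesssim e^{\delta|\psi|}$. For
$\delta<1$ the two statements are compatible only if $e^{|\psi|}$ is at most a
power of $1/T$. The proof extends this reasoning from the scalar to the
resistance itself, including its worst bottleneck.

An upper bound would also be obeyed by a metal. The next result shows what
forces the resistivity to diverge, and it needs no assumption about $\cC$.

\begin{theorem}[Low entropy implies insulation]\label{thm2}
In the model \eqref{model} with any $c_1>0$, every striped solution with
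$|\rho|\ge3(1+\vartheta_0)\,s$ satisfies
\begin{equation}\label{lower}
r_{DC}\ge\frac{2}{5c_1^2}\,\frac{\rho^2}{\lambda^2s^3},\qquad
\kappa_{th}\le\pi\lambda^2sT .
\end{equation}
\end{theorem}

Here the intertwined nature of the order is essential. The electric flux that
this horizon can support is limited by its area. At low entropy the charge must
therefore be carried by staggered magnetic flux, through the Witten effect
\cite{Witten} of the $\vartheta$-term. A current that crosses this flux receives
alternating kicks of momentum along the stripes. The horizon fluid has to pass
this momentum from one stripe to the next by its viscosity, which is proportional
to the entropy. As the entropy drops the flow becomes faster and the dissipation
diverges.

Take now a family of striped states of the model \eqref{model} with fixed
period, a nonzero limiting charge density and bounded data on $\cC$. If $s\to0$
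as $T\to0$, the two theorems give
\begin{equation}\label{window}
c\,s^{-3}\le r_{DC}\le C\,T^{-(3+\sqrt{33})/2}
\end{equation}
at low temperature, with $c$ and $C$ independent of $T$. Withers found numerical
evidence for precisely this limit, vanishing entropy at finite charge, for
$c_1=9.9$ without a lattice \cite{Withers1,Withers2}. Two further consequences
follow from \eqref{window}. First, the entropy cannot be activated either, since
$s\gtrsim T^{\alpha/3}$ with $\alpha/3\approx1.46$. This is a quantitative form
of the statement in \cite{AKSZ} that ungapped degrees of freedom survive in the
ordered state. Second, the exponent $1.8$ can persist to $T=0$ only if
$s\gtrsim T^{0.6}$. An entropy linear in $T$, for example, would make the
resistivity grow at least as $T^{-3}$.

One may suspect that a gap is missing only because the crystal is
unidirectional. Modulating both directions does not produce one. We call a
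solution a \emph{square crystal} if it is periodic in $x$ and $y$ and shares
with the theory a fourfold rotation symmetry and a reflection $y\to-y$. Each of
these may be combined with a translation and with $\psi\to-\psi$.

\begin{theorem}[No activation in two dimensions]\label{thm3}
For couplings obeying \eqref{class}, every square crystal with $\lambda T\le1$
satisfies
\begin{equation}\label{square}
r_{DC}\le C\,(\lambda T)^{-(2\gamma+14/3)/(1-\delta)} .
\end{equation}
In units $\lambda=1$, the constant $C$ depends only on $\delta$, $\gamma$,
$V(0)$, an upper bound on the area of $\cC$, and a lower bound on
$\theta e^{-|\psi|}$ on $\cC$.
\end{theorem}

The exponent in \eqref{square} is crude, as are our numerical prefactors. The
exponent \eqref{alpha} leaves much less room. The neutral scaling branes with
$V\propto-e^{\delta\psi}$ and $\tau=e^{-\gamma\psi}$ \cite{CGKKM} have
$e^{\psi}\propto T^{-2\delta/(1-\delta^2)}$ on the horizon, and hence
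$r_{DC}=1/\tau\propto T^{-2\gamma\delta/(1-\delta^2)}$. This exponent equals $3$
for the values of $\delta$ and $\gamma$ in \eqref{model}. As $\delta\to1$ it
diverges, and its ratio to $\alpha$ tends to one.

\bigskip

To conclude, the absence of activated transport in the holographic Mott
insulator follows from gravitational focusing and the slow growth of the
potential. It does not depend on the lattice, the doping or the temperature
range accessible to numerics. Insulating behaviour follows from the loss of
entropy at fixed charge. Within the class \eqref{class}, an activated stripe
phase or square crystal would have to give up the smooth connected horizon, or
the zero temperature limit near the boundary.

Several questions remain. We have bounded the low temperature exponent but not
determined it. We have not proved that the entropy vanishes; this is an input to
\eqref{window}, and in a related model with other couplings it appears to stay
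finite \cite{Rozali}. Our lower bound is for stripes only, and all the results
concern DC transport in classical gravity.

\clearpage
\appendix
\section{Supplementary material}

\subsection{The holographic setup}

We set $16\pi G=1$, so that the entropy is $4\pi$ times the horizon area. The
Einstein equations are
\begin{equation}\label{einstein}
R_{\mu\nu}=\tfrac12\partial_\mu\psi\,\partial_\nu\psi+\tfrac12Vg_{\mu\nu}
+\tfrac12\tau\big(F_{\mu\sigma}F_\nu{}^\sigma-\tfrac14g_{\mu\nu}F^2\big).
\end{equation}
The solutions are smooth, stationary and spatially periodic, with no net magnetic
flux. After identifying the periods, the slices of constant $t$ in the exterior
are spacelike and have the topology of a torus times an interval. The exterior
ends on a single Killing horizon of $\partial_t$ with surface gravity
$\kappa=2\pi T>0$. The fields extend smoothly across the future horizon in ingoing
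coordinates. The surface $\cC$ is a torus at $t=0$ and fixed radius, on which the
ingoing normal light rays have convergence (minus the expansion) $\theta>0$. Their
tangent $k$ is normalised by $k\cdot\partial_t=-1$.

We denote the horizon metric by $h_{ij}$ and its Gauss curvature by $\mathcal K$.
The proper normal electric and magnetic fields on the horizon are $\cE$ and $B$,
and $\chi_i$ is the horizon limit of $-g_{ti}/g_{tt}$.

Striped solutions have the form
\begin{equation}\label{ansatz}
ds^2=-N^2dt^2+ds_2^2+\Sigma^2(dy+\omega\,dt)^2,\qquad A=A_t\,dt+a\,dy ,
\end{equation}
where $ds_2^2$ is a metric in the plane of $x$ and the radial coordinate, and all
fields depend on these two coordinates only. On the horizon
$h=d\ell^2+\Sigma^2dy^2$. A prime denotes $d/d\ell$, and $\oint$ runs over one
period. We define
\begin{equation}
u=\frac{\Sigma'}{\Sigma},\qquad B=\frac{a'}{\Sigma},\qquad j=4\pi T\chi_y,\qquad
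\cA=\oint\Sigma\,d\ell=\frac{s\lambda}{4\pi}.
\end{equation}

\subsection{DC conductivity}

The DC response of a pinned state is determined by a Stokes flow on the horizon
\cite{DGNS}. We use the form derived for the action \eqref{action} in eqs.\
(3.2)--(3.5) of \cite{Onsager}, where $\vartheta$ has the opposite sign. The
numerical results of \cite{AKSZ} rest on the same equations.

The sources are closed one-forms $E$ and $\zeta$, the electric field and the
thermal gradient. The unknowns $v^i$, $w$ and $p$ are periodic. Put
$e_i=E_i+\partial_iw+F_{ij}v^j$ and $\rho_H=\sqrt h\,(\tau\cE+\vartheta B)$. The
currents
\begin{equation}\label{currents}
J^i=\rho_Hv^i+\sqrt h\,(\tau h^{ij}+\vartheta\epsilon^{ij})e_j,\qquad
Q^i=4\pi T\sqrt h\,v^i
\end{equation}
obey $\partial_iJ^i=\partial_iQ^i=0$ and
\begin{multline}\label{stokes}
-2\nabla^j\nabla_{(i}v_{j)}+\big(\partial_i\psi\,\partial_j\psi
-4\pi T(d\chi)_{ij}\big)v^j-\frac{F_{ij}J^j}{\sqrt h}\\
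=4\pi T\zeta_i-\partial_ip+\frac{\rho_H}{\sqrt h}(E_i+\partial_iw).
\end{multline}
The spatial means of $J^i$, $Q^i$ and $\rho_H$ are the boundary transport currents
and the charge density $\rho$. Every solution satisfies the dissipation identity
\begin{equation}\label{diss}
\int d^2x\,(J^iE_i+Q^i\zeta_i)=\int d^2x\sqrt h\,
\Big(2\nabla_{(i}v_{j)}\nabla^{(i}v^{j)}+(v\cdot\nabla\psi)^2+\tau|e|^2\Big).
\end{equation}

For stripes these equations were solved in \cite{Onsager}. We need the solution as
a minimum principle, of the type used in \cite{Lucas,GLSS}. Take the sources along
$x$. Conservation makes $J=J^\ell$ and $q=\Sigma v^\ell$ constant. Then
$e_y=-qa'/\Sigma$. The two terms containing $\vartheta$ cancel in $J^\ell$, which
leaves $e_\ell=(J-\tau\cE q)/(\tau\Sigma)$. The $y$ component of \eqref{stokes}
integrates to
\begin{equation}
\Sigma^3(v^y)'=Ja+qj-P
\end{equation}
with a constant $P$. Per unit length in $y$, the identity \eqref{diss} becomes
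$\lambda(JE+4\pi Tq\zeta)=D(J,q,P)$, where
\begin{equation}\label{D}
D=\oint d\ell\left[\frac{(J-\tau\cE q)^2}{\tau\Sigma}
+\frac{q^2}{\Sigma}\big(4u^2+\psi'^2+\tau B^2\big)
+\frac{(Ja+qj-P)^2}{\Sigma^3}\right].
\end{equation}
Periodicity of $v^y$ is the condition that $P$ minimises $D$.

Any pair $(J,q)$ occurs for some sources, because the definition of $e_\ell$ then
fixes $E$ and $w$, and the $\ell$ component of \eqref{stokes} fixes $\zeta$ and
$p$. In particular
$\lambda E=\oint(e_\ell-a'v^y)\,d\ell=\frac12\partial_JD$. Since $D$ is a
quadratic form, it follows that $4\pi T\lambda\zeta=\frac12\partial_qD$. Setting
$\zeta=0$ for the electrical problem and $J=0$ for the thermal one, where
$Q=T\kappa_{th}\zeta$, we obtain
\begin{equation}\label{min}
\lambda\,r_{DC}=\min_{q,P}D(1,q,P),\qquad
\frac{16\pi^2\lambda T}{\kappa_{th}}=\min_PD(0,1,P).
\end{equation}

\subsection{Light rays and the horizon}

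This subsection assumes no spatial symmetry. On the future horizon define the
one-form $\varpi$ by $\nabla_Y\partial_t=\varpi(Y)\,\partial_t$ for tangent vectors
$Y$. A cut of the horizon is specified by giving the Killing parameter
$\hat t(x^i)$ on each generator. On such a cut
$\varpi=\varpi_0+\kappa\,d\hat t$, where $\varpi_0$ is smooth and equals
$-\kappa\chi$ up to an exact form.

We use the standard identity for a cut of a Killing horizon \cite{ABL}. If
$\theta$ is the convergence of its ingoing normal rays, then
\[
\kappa\theta=\mathcal K-\nabla\cdot\varpi-|\varpi|^2-\tfrac12h^{ij}R_{ij}.
\]
With \eqref{einstein} this is
\begin{equation}\label{identity}
\kappa\theta=\tfrac12|V|+\mathcal K-\nabla\cdot\varpi-|\varpi|^2
-\tfrac14|\nabla\psi|^2-\tfrac14\tau(\cE^2+B^2).
\end{equation}
As a check, the Reissner-Nordstr\"om brane of unit radius has $\theta=2$ and
$|\cE|=\mu$, and \eqref{identity} gives its temperature $T=(12-\mu^2)/16\pi$.

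The light front sent in from $\cC$ may form caustics. We therefore keep only the
rays that are the first to reach a given generator.

\begin{lemma}\label{lemfirst}
There is an integrable function $\Theta$ on the horizon, positive almost
everywhere, with two properties.

(i) Almost every generator is reached by a light ray normal to $\cC$ that has no
focal point up to and including the horizon. Along it $\theta>0$, and on arrival
$\kappa\theta\le\Theta|V|$.

(ii) For a bounded one-form $\varpi=\varpi_0+\kappa\,dt_*$, in the sense of
distributions,
\begin{equation}\label{master}
\Theta|V|+\nabla\cdot\varpi+|\varpi|^2-\mathcal K+\tfrac14|\nabla\psi|^2
+\tfrac14\tau(\cE^2+B^2)\le\tfrac12|V| .
\end{equation}
For stripes, $\Theta$ and $t_*$ do not depend on $y$.
\end{lemma}

\begin{proof}
Let $t_*(x^i)$ be the earliest value of $\hat t$ at which a causal curve from $\cC$
meets the generator $x^i$. The region between $\cC$ and the horizon is compact
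modulo time translations, so the minimum is attained. A minimising curve is a null
geodesic normal to $\cC$ with no focal point before its end \cite{Wald}. It is
transverse to the horizon, because a null geodesic tangent to the horizon is a
generator. These first rays form a compact set.

On each first ray take the point a fixed small affine distance before the horizon.
Its light cone cuts the horizon locally in a smooth graph that touches $t_*$ from
above. By compactness these graphs have uniformly bounded second derivatives. Hence
$t_*$ is semiconcave (this argument is standard for causal boundaries \cite{CDGH}).
It follows that $t_*$ is Lipschitz and twice differentiable almost everywhere, and
that its distributional Laplacian is at most its pointwise one, which is integrable
\cite{EG}. Define $\Theta|V|$ as the right side of \eqref{identity} for
$\hat t=t_*$, evaluated with pointwise derivatives. This gives (ii).

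Following the normal rays defines a smooth map from an open subset of $\cC$ to the
space of generators. By Sard's theorem, almost every generator is a regular value of
this map at which $t_*$ is twice differentiable. At such a generator the neighbours
of a first ray trace out a smooth cut $\hat t\ge t_*$ that touches $t_*$. There
$d\hat t=dt_*$ and $\nabla^2\hat t\ge\nabla^2t_*$, so \eqref{identity} gives
$\kappa\theta\le\Theta|V|$.

Finally, let a dot denote the affine derivative along the ray. The Raychaudhuri
equation and \eqref{einstein} give
\begin{equation}\label{ray0}
\dot\theta\ge\tfrac12\theta^2+\tfrac12\dot\psi^2 .
\end{equation}
Thus $\theta$ stays positive, and $\Theta>0$.
\end{proof}

Without its first term, \eqref{master} is the familiar stability condition of a
horizon \cite{AMS,GS}. Its static version was applied to transport in \cite{GLS}.
Keeping the first term is what brings the temperature into the bounds.

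\subsection{Weighted averages on a striped horizon}

For stripes $\mathcal K=-u'-u^2$ and $\varpi_y=-j/2$. We measure length in units of
the local curvature radius, setting $\nu=\sqrt{|V|}$ and $d\xi=\nu\,d\ell$. Define
\begin{equation}
\begin{gathered}
U=\frac u\nu,\qquad H=\frac{u+\varpi_\ell}{\nu},\qquad \beta=\frac{V_\psi}{V},\\
m^2=\frac{\tau(\cE^2+B^2)+j^2/\Sigma^2}{|V|},\qquad
M^2=U^2+\tfrac14\psi_\xi^2+\tfrac14m^2 .
\end{gathered}
\end{equation}
Dividing \eqref{master} by $|V|$ gives
\[
\Theta+H_\xi+H^2-H\big(U-\tfrac12\beta\psi_\xi\big)+M^2\le\tfrac12 .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{logder}
\big|\partial_\xi\log(\Sigma/\nu)\big|=\big|U-\tfrac12\beta\psi_\xi\big|
\le\sqrt{1+\delta^2}\,M\le\sqrt2\,M .
\end{equation}
The form $H^2-\sqrt2|H|M+M^2$ is at least $H^2/2$ and at least $M^2/2$. Therefore
\begin{equation}\label{riccati}
\Theta+H_\xi+\tfrac12\max(H^2,M^2)\le\tfrac12 .
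\end{equation}

\begin{lemma}\label{lemweight}
Let $f>0$ be periodic and Lipschitz, with $|\partial_\xi\log f|\le nM$ for a
constant $n$. Let $\av{\cdot}_f$ be the average with weight $f\,d\xi$. Then
\begin{equation}
\av{\Theta}_f\le\tfrac12(1+n^2),\qquad \av{M^2}_f\le2+4n^2 .
\end{equation}
For $f=1$ one has $\av{M^2}_1\le1$.
\end{lemma}

\begin{proof}
From \eqref{riccati}, $H_\xi\le\frac12(1-H^2)$. By Jensen's inequality every
mollification of $H$ obeys the same inequality. A mollification is smooth and
periodic, and its derivative vanishes at its maximum and its minimum. Hence
$|H|\le1$.

Now multiply \eqref{riccati} by $f$ and integrate the term $H_\xi$ by parts:
\[
\av{\Theta}_f+\tfrac12\av{M^2}_f\le\tfrac12+n\av{M}_f .
\]
The three claims follow by using $nM\le\frac12M^2+\frac12n^2$, by using
$nM\le\frac14M^2+n^2$, and by setting $n=0$.
\end{proof}

\subsection{Upper bound for stripes}

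We prove Theorem \ref{thm1}. Choosing $q=P=0$ in \eqref{min} gives
\begin{equation}\label{trial}
\lambda\,r_{DC}\le\oint\cR\,d\ell,\qquad
\cR=\frac{e^{\gamma|\psi|}}{\Sigma}+\frac{a^2}{\Sigma^3}.
\end{equation}
The function $\cR$ is defined throughout the bulk. Let $b=a^2/(\Sigma^3\cR)\in[0,1]$
be the share of its second term. Then
\begin{equation}\label{dR}
d\log\cR=(1-b)\gamma\,d|\psi|-(1+2b)\,d\log\Sigma+\frac{2a\,da}{\Sigma^3\cR}.
\end{equation}
Since $\tau\ge e^{-\gamma|\psi|}$, the last term obeys
\begin{equation}\label{da}
\left|\frac{2a\,da}{\Sigma^3\cR}\right|
\le2\sqrt{b(1-b)}\;\frac{\sqrt\tau\,|da|}{\Sigma}.
\end{equation}

The rays of Lemma \ref{lemfirst} are orthogonal to $\partial_y$. Let $X$ be the
width of a thin bundle of them in the remaining transverse direction, with $X=1$
on $\cC$.

\begin{lemma}\label{lemmono}
The quantity $\mathcal I=\cR X\,(|V|/\theta)^\alpha$ does not increase along these
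rays.
\end{lemma}

\begin{proof}
We have $\theta=-\dot X/X-\dot\Sigma/\Sigma$. Put
$\eta=\dot X/X-\dot\Sigma/\Sigma$ and $z=\sqrt\tau\,\dot a/\Sigma$. The vector
$k^\mu F_{\mu\nu}$ is orthogonal to $k$, so its square is at least the square of
its component along $\partial_y/\Sigma$. By \eqref{einstein},
$R_{\mu\nu}k^\mu k^\nu\ge\frac12(\dot\psi^2+z^2)$. The off-diagonal shear adds a
non-negative term to the Raychaudhuri equation, and dropping it leaves
\begin{equation}\label{ray}
\dot\theta\ge\tfrac12\big(\theta^2+\eta^2+\dot\psi^2+z^2\big).
\end{equation}
Combining \eqref{dR}, \eqref{da} and \eqref{ray} with $|\beta|\le\delta$,
\begin{multline*}
\frac{\dot{\mathcal I}}{\mathcal I}\le b\,\theta+(1+b)\eta
+\big((1-b)\gamma+\alpha\delta\big)|\dot\psi|+2\sqrt{b(1-b)}\,|z|\\
-\frac{\alpha}{2\theta}\big(\theta^2+\eta^2+\dot\psi^2+z^2\big).
\end{multline*}
The maximum of the right side over $\eta$, $\dot\psi$ and $z$ is $\theta/2\alpha$
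times
\[
2\alpha b+(1+b)^2+\big((1-b)\gamma+\alpha\delta\big)^2+4b(1-b)-\alpha^2 .
\]
The coefficient of $b^2$ is $\gamma^2-3\ge0$, so it suffices to check $b=0$ and
$b=1$. The two conditions are
\[
\alpha^2\ge1+(\gamma+\alpha\delta)^2,\qquad (1-\delta^2)\alpha^2\ge2\alpha+4 .
\]
The smallest positive $\alpha$ that satisfies both is \eqref{alpha}. For the model
\eqref{model} each reduces to $\alpha^2-3\alpha-6\ge0$.
\end{proof}

Let $l$ be proper length along $\cC$ in the $x$ direction, and set
\begin{equation}\label{CUV}
C_{UV}=\frac1\lambda\oint_\cC\cR\,\Big(\frac{|V|}{\theta}\Big)^\alpha dl .
\end{equation}
In pure anti-de Sitter space at $\Sigma=\Lambda$ one has $\cR\,dl=dx$, $|V|=6$ and
$\theta=2/\Lambda$, which gives $(3\Lambda)^\alpha$.

At the horizon $X=|d\ell/dl|$, and $|V|/\theta\ge\kappa/\Theta$ by
Lemma \ref{lemfirst}. The first rays cover almost all of the horizon. Integrating
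Lemma \ref{lemmono} over their starting points and changing variables from $l$ to
$\ell$ therefore gives
\begin{equation}\label{transported}
\kappa^\alpha\oint\cR\,\Theta^{-\alpha}\,d\ell\le\lambda\,C_{UV}.
\end{equation}

It remains to remove $\Theta$. Take $f=\cR/\nu$, so that $f\,d\xi=\cR\,d\ell$. By
\eqref{dR} and \eqref{da},
\[
|\partial_\xi\log f|\le3|U|+\big(\gamma+\tfrac12\delta\big)|\psi_\xi|+m\le nM,
\qquad n^2=13+(2\gamma+\delta)^2 .
\]
Lemma \ref{lemweight} gives $\av{\Theta}_f\le K$, and Jensen's inequality gives
$\av{\Theta^{-\alpha}}_f\ge K^{-\alpha}$. With \eqref{trial} and
\eqref{transported} this is the first inequality of \eqref{upper}.

For heat transport, replace $\cR$ by $|V|/\Sigma$ and $\alpha$ by
$\alpha_{th}=(1+\delta^2)/(1-\delta^2)$. The computation of Lemma \ref{lemmono} now
gives
\[
\frac{\dot{\mathcal I}}{\mathcal I}\le
\frac{\theta}{2\alpha_{th}}\big[1+(1+\alpha_{th})^2\delta^2-\alpha_{th}^2\big]=0 .
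\]
The weight is $f=\nu/\Sigma$, for which $n^2=2$ is allowed by \eqref{logder}. Thus
$\av{\Theta}_f\le\frac32$ and $\av{M^2}_f\le10$. The same steps as before yield
\[
D(0,1,0)=4\oint M^2\frac{|V|}{\Sigma}\,d\ell\le40\oint\frac{|V|}{\Sigma}\,d\ell
\le40\Big(\frac{3}{2\kappa}\Big)^{\alpha_{th}}
\oint_\cC\frac{|V|}{\Sigma}\Big(\frac{|V|}{\theta}\Big)^{\alpha_{th}}dl .
\]
Since $1+\alpha_{th}=2/(1-\delta^2)$, eq.\ \eqref{min} gives the second inequality
of \eqref{upper} with
\begin{equation}\label{CUVp}
C'_{UV}=\frac{5}{2\pi^2\lambda}\oint_\cC\frac{|V|}{\Sigma}
\Big(\frac{3|V|}{4\pi\theta}\Big)^{\alpha_{th}}dl .
\end{equation}

\subsection{Lower bound for stripes}

We prove Theorem \ref{thm2}. The couplings \eqref{model} satisfy
\begin{equation}\label{props}
\tau|V|\le6,\qquad \vartheta_0\mp\vartheta=\vartheta_0\,\tau\,e^{\mp\sqrt3\psi},
\qquad (\vartheta_\psi V)^2\le108\,\vartheta_0^2=\tfrac32c_1^2 .
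\end{equation}
Throughout this subsection $f=\Sigma/\nu$, so that $\oint f\,d\xi=\cA$. By
\eqref{logder} this weight has $n^2=4/3$, and $\av{M^2}_f\le22/3$.

\paragraph{The electric flux is limited by the entropy.}
Both $\tau|\cE|$ and $\tau|B|$ are at most $\sqrt6\,m\le2\sqrt6\,M$. Therefore
\begin{equation}\label{flux}
\oint\Sigma\,\tau|\cE|\,d\ell,\quad\oint\Sigma\,\tau|B|\,d\ell\quad\le\quad
2\sqrt{44}\,\cA\le1.06\,s\lambda .
\end{equation}

\paragraph{The pseudoscalar changes sign.}
Since $a$ is periodic, Gauss's law can be written, for any constant $\bar\vartheta$,
as
\begin{equation}\label{gauss}
\rho\lambda=\oint\Sigma\big(\tau\cE+(\vartheta-\bar\vartheta)B\big)\,d\ell .
\end{equation}
Suppose that $\psi\ge-\frac12$ on the whole horizon. Take
$\bar\vartheta=\vartheta_0$. Then \eqref{props} and \eqref{flux} give
$|\rho|\le1.06\,(1+e^{\sqrt3/2}\vartheta_0)s<3(1+\vartheta_0)s$, contrary to the
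hypothesis. The choice $\bar\vartheta=-\vartheta_0$ excludes $\psi\le\frac12$ in the
same way. Hence
\begin{equation}\label{TV}
\oint|\psi'|\,d\ell\ge2 .
\end{equation}
This already gives $D(0,1,P)\ge\oint\psi'^2\,d\ell/\Sigma\ge4/\cA$. By \eqref{min},
$\kappa_{th}\le\pi\lambda^2sT$.

\paragraph{The horizon is thin.}
We have $|\psi_\xi|\le2M$ and $\av{M^2}_1\le1$, so \eqref{TV} implies
$\oint d\xi\ge1$. Thus $\min f\le\cA$, and
\[
\max f\le\cA+\tfrac12\oint|f_\xi|\,d\xi
\le\Big(1+\tfrac12\sqrt{\tfrac43\cdot\tfrac{22}3}\Big)\cA\le\sqrt{6.6}\,\cA .
\]
The weight $f^3$ has $n^2=12$, and Lemma \ref{lemweight} gives
\[
\oint f^3M^2\,d\xi\le50\oint f^3\,d\xi\le330\,\cA^3 .
\]
Using \eqref{props} and $1980<(4\pi)^3$,
\begin{equation}\label{Z}
Z\equiv\oint\vartheta_\psi^2\big(\Sigma^3\psi'^2+\Sigma j^2\big)\,d\ell
\le4\oint(\vartheta_\psi V)^2f^3M^2\,d\xi
\le1980\,c_1^2\cA^3\le c_1^2(s\lambda)^3 .
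\end{equation}

\paragraph{The magnetic flux causes dissipation.}
Equation \eqref{gauss} with $\bar\vartheta=0$, together with \eqref{flux} and
$s\le|\rho|/3$, gives $|\oint\vartheta a'\,d\ell|\ge0.64\,|\rho|\lambda$. For any
$q$ and $P$, integration by parts gives
\[
\oint\vartheta a'\,d\ell=-\oint\vartheta_\psi\psi'\,(a+qj-P)\,d\ell
+\oint\vartheta_\psi j\;q\psi'\,d\ell .
\]
The terms $(a+qj-P)^2/\Sigma^3$ and $q^2\psi'^2/\Sigma$ both appear in \eqref{D}.
The Cauchy-Schwarz inequality therefore gives
$(0.64\,\rho\lambda)^2\le Z\,D(1,q,P)$. Minimising over $q$ and $P$, and using
\eqref{Z} and $0.64^2>2/5$, we obtain the first inequality of \eqref{lower}.

\subsection{Square crystals}

We prove Theorem \ref{thm3}. Set $\lambda=1$. The symbol $\lesssim$ hides constants
that depend only on the data listed in the theorem.

The horizon is conformal to a flat torus, on which its isometries act affinely. The
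fourfold rotation makes this torus square. We can thus write
$h=\Omega^2(dx_1^2+dx_2^2)$ with $x_1$ and $x_2$ of period one, and the reflection
reverses $x_2$. Averages $\av{\cdot}$, norms and derivatives $\partial$ now refer to
the flat metric.

\paragraph{Mean values.}
Bundles of first rays shrink, because $\theta>0$. The horizon area $\av{\Omega^2}$
is therefore at most the area of $\cC$. Equation \eqref{ray0} implies
$\dot\theta\ge\theta|\dot\psi|$, so $\theta e^{-|\psi|}$ does not decrease along a
ray \cite{HW}. By Lemma \ref{lemfirst}, $\Theta|V|\ge2c_0Te^{|\psi|}$ with
$c_0=\pi\min_\cC\theta e^{-|\psi|}$. Since $|V|\le|V(0)|e^{\delta|\psi|}$, Young's
inequality gives
\[
\tfrac12|V|\le c_0Te^{|\psi|}+L,\qquad L\lesssim T^{-\delta/(1-\delta)} .
\]
Multiply \eqref{master} by the square of a smooth function $f$ and integrate over the
horizon. The two terms containing $\varpi$ sum to at least $-\av{|\partial f|^2}$.
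With $\Omega^2\mathcal K=-\partial^2\log\Omega$ we find
\begin{multline}
\av{f^2\Big(\tfrac14|\partial\psi|^2+\tfrac14\Omega^2\tau B^2
+c_0T\,\Omega^2e^{|\psi|}\Big)}\\
\le\av{|\partial f|^2+2f\,\partial f\cdot\partial\log\Omega}+L\av{\Omega^2f^2}.
\end{multline}
Take in turn $f=1$, $\Omega^{-1/4}$ and $\Omega^{-1}$; the last choice is the one
made in \cite{GLS}. The first term on the right is respectively $0$,
$-7\av{|\partial f|^2}$ and $-\av{|\partial f|^2}$. The second is $\lesssim L$ in
each case.

Put $\bar\Omega^{-1}=\av{\Omega^{-1}}$ and
\[
\mathcal P=|\partial\psi|^2+\Omega^2\tau B^2+e^{|\psi|}+\Omega^2
+|\partial\Omega^{-1/4}|^2+|\partial\Omega^{-1}|^2
+\big(\Omega^{-1}-\bar\Omega^{-1}\big)^2 .
\]
These estimates, with the Poincar\'e inequality for the last term, show that
\begin{equation}\label{Gamma}
2\le\Gamma\equiv2\av{\mathcal P}\lesssim T^{-1/(1-\delta)} .
\end{equation}

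\paragraph{Good lines.}
Let $G$ be the set of $x_2$ for which $\int\mathcal P\,dx_1\le\Gamma$. It has measure
$|G|\ge\frac12$. On each line with $x_2\in G$ we have three pointwise bounds.

First, $|\psi|$ drops by at most $1$ within a distance $1/\Gamma$ of its maximum.
Integrating $e^{|\psi|}$ over that distance gives $e^{|\psi|}\le e\,\Gamma^2$.

Second, let $g$ be the minimum of $\Omega^{-1/4}$ on the line, and suppose $g\le1$.
Then $\Omega^{-1/4}\le2g$ within a distance $g^2/\Gamma$ of the minimum. Integrating
$\Omega^2$ over that distance gives $g^{-6}\le256\,\Gamma^2$. Hence
$\Omega\le(16\Gamma)^{4/3}$, which also holds if $g>1$.

Third, $|\Omega^{-1}-\bar\Omega^{-1}|$ is at most $\sqrt\Gamma$ somewhere on the line
and varies by at most $\sqrt\Gamma$. Hence
$\Omega\,\bar\Omega^{-1}\le1+2\sqrt\Gamma\,\Omega$.

The Sobolev inequality on the torus gives
$\|\Omega^{-1}\|_4\lesssim\bar\Omega^{-1}+\sqrt\Gamma$. Altogether, on the good
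lines,
\begin{equation}\label{good}
\tau^{-1/2}\lesssim\Gamma^{\gamma},\qquad
\Omega\,\|\Omega^{-1}\|_4\lesssim\Gamma^{11/6}.
\end{equation}

\paragraph{Dissipation.}
Consider the Stokes flow with $E=dx$ and $\zeta=0$. Averaging it with its mirror
image, we may assume $\av{v^2}=0$, where $v^1$ and $v^2$ are the components of the
velocity. Write $\mathsf v=v^1+iv^2$ and $\mathsf D=\partial_1+i\partial_2$. Keeping
only the traceless part of the strain in \eqref{diss},
\begin{equation}\label{sigma2}
\sigma_{xx}\ge\av{\tau e_1^2}+\av{\Omega^2|\mathsf D\mathsf v|^2}.
\end{equation}
On the Fourier mode $\mathbf n\in\mathbb Z^2$, the operator $\mathsf D$ multiplies by
a number of modulus $2\pi|\mathbf n|$, and $\sum_{\mathbf n\ne0}|\mathbf n|^{-4}$
converges. The Cauchy-Schwarz, Hausdorff-Young and H\"older inequalities then give
\begin{equation}\label{korn}
\|v^2\|_2\le\|\mathsf v-\av{\mathsf v}\|_2\lesssim\|\mathsf D\mathsf v\|_{4/3}
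\le\|\Omega^{-1}\|_4\,\sqrt{\sigma_{xx}} .
\end{equation}
Now $e_1=E_1+\partial_1w+\Omega^2Bv^2$, and $E_1+\partial_1w$ integrates to one along
every line. Averaging over the good lines, whose indicator function is $1_G$,
\[
\tfrac12\le|G|=\av{1_Ge_1}-\av{1_G\,\Omega^2Bv^2}.
\]
By \eqref{good} and \eqref{sigma2}, the first term is
$\lesssim\Gamma^\gamma\sqrt{\sigma_{xx}}$ in modulus. By \eqref{good} and
\eqref{korn}, the modulus of the second is at most
\[
\sup_G\big(\Omega\,\tau^{-1/2}\big)\av{\Omega^2\tau B^2}^{1/2}\|v^2\|_2
\lesssim\Gamma^{\gamma+7/3}\sqrt{\sigma_{xx}} .
\]
Hence $r_{DC}\lesssim\Gamma^{2\gamma+14/3}$, and \eqref{Gamma} gives \eqref{square}.

\end{document}
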